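\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Directional Limits in Boundary Data Homogenization]{A Short Proof of the Directional Limit Formula in Boundary Data Homogenization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feldman and Zhang proved that the directional limits of the effective Dirichlet condition at a rational normal are given by a half-space problem for the homogenized operator. We give a short proof of their theorem, including the rates. For nonlinear equations it is a comparison in a single cube. For linear systems it is a Green's identity between two different normals, which also yields log-Lipschitz continuity on the whole sphere.
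\end{abstract}

\maketitle

\section{Introduction}

Let $d\geq2$, $n\in S^{d-1}$ and $s\in\R$. This paper is about the bounded solution of
\begin{equation}\label{e.cell}
\left\{\begin{aligned}
&-\nabla\cdot a(y,\nabla v_n^s)=0 &&\text{in } P_n^s=\{y\cdot n>s\},\\
&v_n^s=\varphi &&\text{on }\partial P_n^s,
\end{aligned}\right.
\end{equation}
where $a(\cdot,p)$ and the continuous function $\varphi$ are $\Z^d$-periodic. The operator is either a linear system, as in Section~\ref{s.lin}, or a scalar monotone operator, as in Section~\ref{s.nonlin}.

Far from the boundary $v_n^s$ approaches a constant, its \emph{boundary layer limit}. If $n$ is irrational, meaning $n\notin\R\Z^d$, this constant is the same for all $s$ and is denoted $\varphi_*(n)$. If $n=\hat\xi:=\xi/|\xi|$ with $\xi\in\Z^d$ irreducible (its entries have no common factor), it is a $1/|\xi|$-periodic function of $s$, denoted $\varphi_*(\xi,s)$. These facts are recovered below.

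The function $\varphi_*$ is the effective boundary condition for Dirichlet problems whose coefficients and data oscillate at the same small scale. For linear systems this was proved by G\'erard-Varet and Masmoudi \cite{GM1,GM2}, and the regularity of $\varphi_*$ in $n$ enters the convergence rates of Armstrong, Kuusi, Mourrat and Prange \cite{AKMP}. The delicate directions are the rational ones. For non-divergence equations, Choi and Kim \cite{CK} and Feldman and Kim \cite{FK} found that a second homogenization takes place near them. Feldman and Zhang \cite{FZ} established this in divergence form.

To state their theorem, let $\chi_p\in H^1(\T^d)$ be the mean zero solution of $\nabla\cdot a(y,p+\nabla\chi_p)=0$, and let
\[
a^0(p)=\int_{\T^d}a(y,p+\nabla\chi_p)\,dy
\]
be the homogenized operator. For a unit vector $\eta\perp\xi$, the \emph{second cell problem} and its boundary layer limit are
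\begin{equation}\label{e.cell2}
\left\{\begin{aligned}
&-\nabla\cdot a^0(\nabla w_{\xi,\eta})=0 &&\text{in } P^0_{\hat\xi},\\
&w_{\xi,\eta}=\varphi_*(\xi,x\cdot\eta) &&\text{on }\partial P^0_{\hat\xi},
\end{aligned}\right.
\qquad L(\xi,\eta)=\lim_{R\to\infty}w_{\xi,\eta}(R\hat\xi).
\end{equation}
Every unit vector $n\neq\pm\hat\xi$ can be written as
\begin{equation}\label{e.n}
n=(\cos\e)\hat\xi-(\sin\e)\eta,\qquad 0<\e<\pi,\quad \eta\perp\xi,\quad|\eta|=1.
\end{equation}

\begin{thm}\label{t.main}
Let $\xi\in\Z^d\setminus\{0\}$ be irreducible. If $n_k\to\hat\xi$ are irrational and $(\hat\xi-n_k)/|\hat\xi-n_k|\to\eta$, then
\[
\lim_{k\to\infty}\varphi_*(n_k)=L(\xi,\eta).
\]
Moreover, the following estimates hold for irrational $n$ of the form \eqref{e.n}.
\begin{enumerate}[$(i)$]
\item \textup{(Nonlinear equations)} For a universal $\beta\in(0,1)$,
\[
|\varphi_*(n)-L(\xi,\eta)|\lesssim\|\nabla\varphi\|_\infty(|\xi|\e)^\beta.
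\]
\item \textup{(Linear systems with $C^\nu$ coefficients)}
\[
|\varphi_*(n)-L(\xi,\eta)|\lesssim\|\nabla\varphi\|_{C^\nu}\,\e\log(2+\tfrac1\e).
\]
\end{enumerate}
\end{thm}

This contains \cite[Theorem 1.1]{FZ} and its quantitative form in \cite[Section 6]{FZ}. The bound given there in case $(ii)$ is $[\varphi]_{C^5}(|\xi|\e)^\alpha$ for every $\alpha<1$, with $C^5$ coefficients. Our bound does not involve $|\xi|$, because it comes from an estimate that treats all directions alike.

\begin{thm}\label{t.lin}
For linear systems $\varphi_*$ extends from the irrational directions to a function $\Phi$ on $S^{d-1}$ with
\[
|\Phi(n)-\Phi(n')|\lesssim\|\nabla\varphi\|_{C^\nu}\,|n-n'|\log\Big(2+\frac1{|n-n'|}\Big).
\]
At a rational direction, $\Phi(\hat\xi)=|\xi|\int_0^{1/|\xi|}\varphi_*(\xi,s)\,ds$.
\end{thm}

This improves the H\"older exponent $\alpha<1/d$ of \cite[Theorem 1.2]{FZ}. For the remaining theorem of \cite{FZ} we give a new example, which is checked by one integration.

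\begin{thm}\label{t.disc}
Let $d\geq3$, $a(p)=\frac23(p+\frac12|p_1|e_d)$ and $\varphi(y)=\cos2\pi y_d$. Then $\varphi_*(n)$ has no limit as $n\to e_d$.
\end{thm}

Let us compare with the earlier proofs. Feldman and Zhang pass from \eqref{e.cell} to \eqref{e.cell2} through two intermediate half-space problems with oscillating coefficients. They need approximate exponential decay for these, and a homogenization estimate that is uniform up to infinity. For systems they also need H\"older and Poisson kernel estimates in a wedge, and bounds on four derivatives of $\varphi_*(\xi,\cdot)$. None of these steps occurs here. From \cite{FK,FZ} we keep, and reprove, the elementary facts on rational half-spaces in Section~\ref{ss.rat} and the scalar comparison of two nearby half-spaces in Lemma~\ref{l.tilt}. Beyond textbook elliptic theory we quote only the estimates of Avellaneda and Lin \cite{AL}.

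For systems the closest work is that of Shen and Zhuge \cite{SZ}. They show that $\varphi_*\in W^{1,p}$ for all $p<\infty$ when the coefficients are smooth; neither that result nor Theorem~\ref{t.lin} contains the other. We share three ingredients with them: the lift of \eqref{e.cell} to $\T^d\times[0,\infty)$ from \cite{GM1,GM2}, their pointwise bounds for it (Lemma~\ref{l.bounds} below), and a formula for $\varphi_*$ in terms of a Dirichlet-to-Neumann map. That formula was obtained from Poisson kernel asymptotics by Prange \cite{P} and in \cite{AKMP}, and for rational normals from Green's identity by Moskow and Vogelius \cite{MV}. We write the lift and the formula as in the recent paper of Moskow \cite{M} on scalar equations. She observes that at a rational normal the formula gives the average over $s$, and she refers to \cite{FZ} for continuity.

In \cite{GM2,AKMP,SZ} two normals are compared by estimating the difference of the lifted solutions, with constants that depend on a Diophantine condition. We instead pair the solution for one normal with an adjoint solution for the other. This step appears to be new. It needs no Diophantine condition, weighted estimate or higher regularity.

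\subsection{Notation}
A constant is universal if it depends only on $d$ and the parameters in the assumptions on the operator. We write $X\lesssim Y$ or $X=O(Y)$ if $|X|\leq CY$ with $C$ universal. Solutions are weak solutions in $H^1_{\rm loc}$, and solutions of Dirichlet problems are bounded and continuous up to the boundary. The average over $y\in\T^d=\R^d/\Z^d$ is $\av{\cdot}$. The gradient of an $\R^N$-valued function is an $N\times d$ matrix, $p\cdot q$ is the entrywise inner product, and $(b\otimes n)_{ij}=b_in_j$.

\section{Explanation of the two arguments}\label{s.outline}

This section is only a guide to the proofs. Let $n$ be close to $\hat\xi$ and put $m=\varphi_*(\xi,\cdot)$. At heights between $|\xi|$ and $1/\e$, the solution $v_n^0(y)$ is close to $m((\tan\e)\,y\cdot\eta)$. After rescaling, it therefore solves a rapidly oscillating equation with nearly the boundary values of \eqref{e.cell2}. The difficulty is that homogenization is a local statement, while $\varphi_*(n)$ is a value at infinity.

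For scalar equations it is enough to work at one finite height. We place a large cube just above an arbitrary boundary point and compare the rescaled solution with a translate of $w_{\xi,\eta}$. Consider a point whose height is large, but small relative to the cube. There the faces other than the bottom have little influence, and $w_{\xi,\eta}$ is already close to $L(\xi,\eta)$. The translate depends on the boundary point, but $L(\xi,\eta)$ does not. So the solution is close to $L(\xi,\eta)$ on a whole hyperplane, and by the maximum principle everywhere above it.

For systems we collect the solutions $v_n^s$, $s\in\R$, into one function on $\T^d\times[0,\infty)$. The domain is then fixed, and $n$ enters only through the derivative $D_n=\nabla_y+n\partial_t$. Green's identity between the normals $n$ and $n'$ has an error of order $|n-n'|/(1+t)$ at height $t$, and its boundary term at height $T$ is of order $1/T$. The choice $T=1/|n-n'|$ gives the modulus in Theorem~\ref{t.lin}.

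Sections~\ref{s.lin} and \ref{s.nonlin} fix the assumptions and the basic estimates. Section~\ref{s.layers} treats rational half-spaces and homogenization in a cube. The two arguments are carried out in Sections~\ref{s.asymp} and \ref{s.cont}, and the example is in Section~\ref{s.disc}.

\section{Background on linear systems}\label{s.lin}

In the linear case $a(y,p)=A(y)p$, where $A(y)$ is a linear map of $\R^{N\times d}$. For some $\lambda,M>0$ and $\nu\in(0,1)$ we assume:
\begin{enumerate}[(i)]
\item Periodicity: $A$ is $\Z^d$-periodic.
\item Ellipticity: $A(y)p\cdot p\geq\lambda|p|^2$.
\item Regularity: $\|A\|_{C^\nu}\leq M$.
\end{enumerate}
The transpose $A^*$ satisfies the same assumptions. So does the constant homogenized tensor, with another universal $M$.

\begin{thm}[Avellaneda--Lin]\label{t.AL}
\ 
\begin{enumerate}[$(a)$]
\item For every $r>0$, a solution in $B_r(y)$ satisfies $|\nabla u(y)|\lesssim r^{-1}\sup_{B_r(y)}|u|$.
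\item In a half-space, the Dirichlet problem with bounded continuous data $g$ has a unique solution, and $\sup|u|\lesssim\sup|g|$.
\end{enumerate}
\end{thm}

Part $(a)$ is \cite[Lemma 16]{AL}. For $(b)$ see \cite[Section 2.2]{GM2}; its derivation from \cite{AL} is recalled in Appendix~\ref{s.app}.

\begin{lem}\label{l.bounds}
If $\|\varphi\|_{C^{1,\nu}}\lesssim1$, then for all $n$ and all $s<s'$,
\[
\|v_n^s\|_{C^{1,\nu}(P_n^s)}\lesssim1,\qquad
|\nabla v_n^s(y)|\lesssim\frac1{1+y\cdot n-s},\qquad
\sup_{P_n^{s'}}|v_n^s-v_n^{s'}|\lesssim s'-s.
\]
\end{lem}

\begin{proof}
By $(b)$ we have $|v_n^s|\lesssim1$. Schauder estimates in unit balls and half-balls give the first bound, and $(a)$ then gives the second. On $\partial P_n^{s'}$ we have $v_n^s-v_n^{s'}=v_n^s-\varphi=O(s'-s)$, so the third follows from $(b)$.
\end{proof}

\section{Background on nonlinear equations}\label{s.nonlin}

In the nonlinear case the unknown is scalar and $a:\R^d\times\R^d\to\R^d$. For some $\lambda\in(0,1]$ we assume:
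\begin{enumerate}[(i)]
\item Periodicity: $a(\cdot,p)$ is measurable and $\Z^d$-periodic.
\item Ellipticity: $(a(y,p)-a(y,q))\cdot(p-q)\geq\lambda|p-q|^2$ and $|a(y,p)-a(y,q)|\leq|p-q|$.
\item Homogeneity: $a(y,tp)=ta(y,p)$ for $t>0$.
\end{enumerate}
Constants are solutions, and solutions may be multiplied by positive numbers.

The operator $\lambda a^0$ satisfies the same assumptions with $\lambda^2$ in place of $\lambda$. Indeed, put $X=p-q+\nabla\chi_p-\nabla\chi_q$. The corrector equations give
\[
\lambda|p-q|^2\leq\lambda\av{|X|^2}\leq(a^0(p)-a^0(q))\cdot(p-q),\qquad
|a^0(p)-a^0(q)|\leq\av{|X|^2}^{1/2},
\]
and hence $\av{|X|^2}^{1/2}\leq|p-q|/\lambda$. Taking $q=0$ also shows that $\|\chi_p\|_{H^1(\T^d)}\lesssim|p|$.

\subsection{Regularity estimates}
The difference $f=u_1-u_2$ of two solutions, for $a$ or for $\lambda a^0$, solves a linear equation
\begin{equation}\label{e.diff}
\nabla\cdot(G\nabla f)=0,\qquad G\text{ measurable},\quad Gp\cdot p\geq\lambda^2|p|^2,\quad|Gp|\leq3|p|.
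\end{equation}
To see this, let $e=\nabla f$ and let $g$ be the difference of the two fluxes. Take $G=|e|^{-2}\big((g\cdot e)I+g\otimes e-e\otimes g\big)$, and $G=I$ where $e=0$. Then $Ge=g$.

\begin{thm}[De Giorgi--Nash--Moser]\label{t.DG}
There are universal $\alpha,\theta\in(0,1)$ with the following properties.
\begin{enumerate}[$(a)$]
\item A solution of \eqref{e.diff} in $B_r$ satisfies
\[
\sup_{B_{r/2}}|f|+r^\alpha[f]_{C^\alpha(B_{r/2})}\lesssim r^{-d/2}\|f\|_{L^2(B_r)}.
\]
\item A bounded subsolution $f\geq0$ in $B_{4r}$ that vanishes on at least half of $B_{2r}$ satisfies $\sup_{B_r}f\leq\theta\sup_{B_{4r}}f$.
\end{enumerate}
\end{thm}

Part $(a)$ is \cite[Theorem 8.24]{GT}, and $(b)$ is the weak Harnack inequality \cite[Theorem 8.18]{GT} applied to $\sup f-f$. We decrease $\alpha$ so that $\alpha\leq\frac12$ and $4^\alpha\theta<1$, and keep it fixed from now on.

If $w$ solves $\nabla\cdot a^0(\nabla w)=0$ in $B_r$, its difference quotients solve equations of the form \eqref{e.diff}. So $(a)$ and Caccioppoli's inequality give
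\begin{equation}\label{e.C1a}
r\sup_{B_{r/2}}|\nabla w|+r^{1+\alpha}[\nabla w]_{C^\alpha(B_{r/2})}\lesssim\sup_{B_r}|w|.
\end{equation}

All our boundary estimates come from the following standard consequence of $(b)$, which is proved in Appendix~\ref{s.app}.

\begin{lem}\label{l.PL}
Let $\Omega$ be open and convex, $x_0\in\partial\Omega$, and $b,K\geq0$. Let $f\in C(\overline\Omega)$ be a bounded solution of \eqref{e.diff}. If $|f(x)|\leq b+K|x-x_0|^\alpha$ on $\partial\Omega$, then
\[
|f(x)|\leq b+CK|x-x_0|^\alpha\quad\text{in }\Omega,
\]
with $C$ universal.
\end{lem}

\subsection{Dirichlet problems}
The case $K=0$ of the lemma is the maximum principle. Also, a solution $u$ in a convex domain with boundary data $g\in C^\alpha(\overline\Omega)$ satisfies
\begin{equation}\label{e.holder}
|u(x)-g(x)|\lesssim[g]_{C^\alpha}\dist(x,\partial\Omega)^\alpha,\qquad[u]_{C^\alpha(\Omega)}\lesssim[g]_{C^\alpha}.
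\end{equation}
For the first bound apply the lemma to $u-g(x_0)$, where $x_0$ is a boundary point nearest to $x$. The same application bounds $|u(x)-u(x')|$ when $|x-x'|\geq\frac12|x-x_0|$. For closer $x'$, combine it with Theorem~\ref{t.DG}$(a)$ in $B_{|x-x_0|}(x)$.

In a bounded convex domain, the Dirichlet problem with Lipschitz data is solvable by monotonicity, and the solution is continuous up to the boundary \cite[Theorem 8.27]{GT}. Half-spaces are treated by exhaustion in Appendix~\ref{s.app}.

\section{Boundary layer limits}\label{s.layers}

The first two subsections cover both types of operator; for systems we set $\alpha=\frac12$. In both cases, two bounded solutions in a half-space $P$ satisfy
\begin{equation}\label{e.max}
\sup_P|u_1-u_2|\lesssim\sup_{\partial P}|u_1-u_2|.
\end{equation}
We call $\varphi$ \emph{normalized} if $\varphi(0)=0$ and $\|\nabla\varphi\|_\infty\leq1$ (nonlinear equations) or $\|\nabla\varphi\|_{C^\nu}\leq1$ (linear systems). It suffices to prove the estimates in Theorems~\ref{t.main} and \ref{t.lin} for normalized data. For such data all the functions $v_n^s$ are $O(1)$.

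\subsection{Rational half-spaces}\label{ss.rat}

\begin{lem}\label{l.tail}
Let $u$ be a bounded solution in $P_{\hat\xi}^s$, for $a$ or $a^0$. Suppose that every point of $\xi^\perp$ is within distance $\rho$ of a period of $u$ lying in $\xi^\perp$. Then there is a constant $u_*$ such that
\[
|u(y)-u_*|\lesssim(\rho/t)^\alpha\sup|u|,\qquad t=y\cdot\hat\xi-s>0.
\]
\end{lem}

\begin{proof}
Let $t>2\rho$ and $y_t=(s+t)\hat\xi$. Every value of $u$ at height $t$ is attained within distance $\rho$ of $y_t$. By Theorem~\ref{t.AL}$(a)$ or \ref{t.DG}$(a)$, we get $|u-u(y_t)|\lesssim(\rho/t)^\alpha\sup|u|$ at height $t$. By \eqref{e.max} the same holds at all greater heights. So $u(y_t)$ converges to some $u_*$ at the stated rate. For $t\leq2\rho$ the bound is trivial.
\end{proof}

Fix an irreducible $\xi$. By uniqueness,
\begin{equation}\label{e.shift}
v_n^{s+z\cdot n}(y+z)=v_n^s(y)\qquad\text{for }z\in\Z^d.
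\end{equation}
Choose $i$ with $\xi_i\neq0$. The lattice vectors $\xi_ie_j-\xi_je_i$, $j\neq i$, span $\xi^\perp$ and have length at most $|\xi|$. So Lemma~\ref{l.tail} applies to $v_{\hat\xi}^s$ with $\rho=d|\xi|$, and it defines
\[
m(s):=\varphi_*(\xi,s).
\]
Taking $z\cdot\xi=1$ in \eqref{e.shift} shows that $m$ has period $1/|\xi|$. For normalized $\varphi$,
\begin{equation}\label{e.m}
|v_{\hat\xi}^s(y)-m(s)|\lesssim\Big(\frac{|\xi|}{y\cdot\hat\xi-s}\Big)^\alpha,\qquad\|m\|_{C^\alpha}\lesssim1.
\end{equation}
For systems the second bound follows from Lemma~\ref{l.bounds}. For nonlinear equations, \eqref{e.holder} gives $|v_{\hat\xi}^s-v_{\hat\xi}^{s'}|\lesssim(s'-s)^\alpha$ on $\partial P_{\hat\xi}^{s'}$ when $s<s'$, and we apply \eqref{e.max}. If $\varphi$ is only continuous, then $m$ is continuous, by \eqref{e.max} and uniform approximation.

\subsection{The second cell problem}
Every $e\in\xi^\perp$ with $e\cdot\eta\in|\xi|^{-1}\Z$ is a period of $w_{\xi,\eta}$. So Lemma~\ref{l.tail} applies with $\rho=1$, and $L(\xi,\eta)$ exists.

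\begin{lem}\label{l.w}
Let $\varphi$ be normalized.
\begin{enumerate}[$(i)$]
\item \textup{(Nonlinear equations)} $L(\xi,\eta)$ is continuous in $\eta$, and
\[
|w_{\xi,\eta}(x)-m(x\cdot\eta)|\lesssim(x\cdot\hat\xi)^\alpha,\qquad
|w_{\xi,\eta}(x)-L(\xi,\eta)|\lesssim(x\cdot\hat\xi)^{-\alpha}.
\]
\item \textup{(Linear systems)} $L(\xi,\eta)=\overline m:=|\xi|\int_0^{1/|\xi|}m(s)\,ds$ for every $\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
$(i)$ The two bounds are \eqref{e.holder} and Lemma~\ref{l.tail}. The inequality $|w_{\xi,\eta}-w_{\xi,\eta'}|\lesssim(|\eta-\eta'||x|)^\alpha$ holds on the boundary, and hence everywhere by Lemma~\ref{l.PL}. Evaluating at $x=|\eta-\eta'|^{-1/2}\hat\xi$ gives $|L(\xi,\eta)-L(\xi,\eta')|\lesssim|\eta-\eta'|^{\alpha/2}$.

$(ii)$ The function $|\xi|\int_0^{1/|\xi|}w_{\xi,\eta}(x+t\eta)\,dt$ is a bounded solution with boundary value $\overline m$, so it equals $\overline m$. Its boundary layer limit is $L(\xi,\eta)$.
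\end{proof}

\subsection{Interior homogenization in a cube}
We need a rate of homogenization only in the easy case where the homogenized solution is $C^{1,\alpha}$ up to the boundary. The proof is the usual expansion with piecewise constant slopes \cite{DD} and a skew-symmetric flux corrector \cite{JKO}. See \cite{WXZ} for finer results.

\begin{lem}\label{l.hom}
\textup{(Nonlinear equations)} Let $\Omega$ be a unit cube, in any position and orientation, and let $0<h\leq1$. Suppose that $w\in C^{1,\alpha}(\overline\Omega)$ and
\[
\nabla\cdot a^0(\nabla w)=0=\nabla\cdot a(\tfrac xh,\nabla u)\ \text{ in }\Omega,\qquad u=w\ \text{ on }\partial\Omega.
\]
Then $\sup_\Omega|u-w|\lesssim h^\gamma\|w\|_{C^{1,\alpha}(\Omega)}$, where $\gamma=\alpha^2/(d+2\alpha)$.
\end{lem}

\begin{proof}
By homogeneity assume $\|w\|_{C^{1,\alpha}}=1$. The periodic field $g_p=a(y,p+\nabla\chi_p)-a^0(p)$ has zero mean and zero divergence. Hence $g_p=\nabla\cdot\sigma_p$, with the divergence taken along rows, for the skew-symmetric matrix
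\[
(\sigma_p)_{ij}=\Delta^{-1}(\partial_jg_{p,i}-\partial_ig_{p,j}),\qquad\|\sigma_p\|_{H^1(\T^d)}\lesssim|p|.
\]
Let $k=\lceil h^{-1/2}\rceil$, and consider the cubes $Q=kh(z+[0,1]^d)$, $z\in\Z^d$, that lie in $\Omega$. Let $p_Q$ be the value of $\nabla w$ at the center of $Q$, and let $\zeta_Q=\min\{1,\dist(\cdot,\R^d\setminus Q)/h\}$. Define
\[
W=w+h\sum_Q\zeta_Q\,\chi_{p_Q}(\tfrac xh),\qquad S=h\sum_Q\zeta_Q\,\sigma_{p_Q}(\tfrac xh).
\]
Each $Q$ is a union of $k^d$ period cells. We have $|h\nabla\zeta_Q|\leq1$, and $\zeta_Q=1$ on all but a fraction $2d/k$ of these cells. Therefore the identities
\[
\nabla w=p_Q,\qquad\nabla W=p_Q+(\nabla\chi_{p_Q})(\tfrac xh),\qquad\nabla\cdot S=g_{p_Q}(\tfrac xh)
\]
hold up to errors whose mean square over $Q$ is $O((kh)^{2\alpha}+1/k)=O(h^\alpha)$. Since $a$ and $a^0$ are Lipschitz in $p$, the field
\[
E=a(\tfrac xh,\nabla W)-a^0(\nabla w)-\nabla\cdot S
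\]
also has mean square $O(h^\alpha)$ over each $Q$. The rest of $\Omega$ has measure $O(h^{1/2})$, and there $E=O(1)$. Thus $\|E\|_{L^2(\Omega)}^2\lesssim h^\alpha$.

The fields $a(\frac xh,\nabla u)$, $a^0(\nabla w)$ and $\nabla\cdot S$ are divergence free, the last because $S$ is skew-symmetric. Since $W-u\in H_0^1(\Omega)$,
\[
\lambda\int_\Omega|\nabla(W-u)|^2\leq\int_\Omega\big(a(\tfrac xh,\nabla W)-a(\tfrac xh,\nabla u)\big)\cdot\nabla(W-u)=\int_\Omega E\cdot\nabla(W-u).
\]
With Poincar\'e's inequality and $\|W-w\|_{L^2}\lesssim h$, this gives $\|u-w\|_{L^2}^2\lesssim h^\alpha$.

Finally, $\|u-w\|_{C^\alpha}\lesssim1$ by \eqref{e.holder}. If $\mu=\sup|u-w|$, it follows that $|u-w|\geq\mu/2$ on a set of measure $\gtrsim\mu^{d/\alpha}$. Hence $\mu^{2+d/\alpha}\lesssim h^\alpha$.
\end{proof}

\section{Asymptotics near a rational direction for nonlinear equations}\label{s.asymp}

In this section $a$ is as in Section~\ref{s.nonlin}, $\varphi$ is normalized, and $n$ is given by \eqref{e.n}. We do not assume that $n$ is irrational. Put $\delta=|\xi|\e$.

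\begin{prop}\label{p.nonlin}
There is $T=T(\xi,\e)<\infty$ such that, with $\beta=\alpha\gamma/8$,
\[
|v_n^s(y)-L(\xi,\eta)|\lesssim\delta^\beta\qquad\text{whenever }y\cdot n-s\geq T.
\]
\end{prop}

The left side is $O(1)$, so we may assume $\delta\leq\frac14$. Then $\tau:=\tan\e$ lies in $[\e,2\e]$. Fix $s$ and put $s_0=s/\cos\e$, so that $P_n^s=\{y\cdot\hat\xi>\tau y\cdot\eta+s_0\}$. By homogeneity, $u(x)=v_n^s(x/\tau)$ solves
\begin{equation}\label{e.u}
\nabla\cdot a(\tfrac x\tau,\nabla u)=0\ \text{ in }\{Z>0\},\qquad Z(x):=x\cdot\hat\xi-\tau(x\cdot\eta+s_0).
\end{equation}

\subsection{The intermediate scale}
We first compare $v_n^s$ with a rational half-space solution, as in \cite{FK,FZ}.

\begin{lem}\label{l.tilt}
If $Z(x)>0$, then $|u(x)-m(x\cdot\eta+s_0)|\lesssim Z(x)^\alpha+(\delta/Z(x))^\alpha$.
\end{lem}

\begin{proof}
Write $x/\tau=y_0+t\hat\xi$ with $y_0\in\partial P_n^s$. Then $t=Z(x)/\tau$ and $s':=y_0\cdot\hat\xi=x\cdot\eta+s_0$. Consider the convex set $P_n^s\cap P_{\hat\xi}^{s'}$, whose boundary contains $y_0$. A boundary point $y$ has distances $(y-y_0)\cdot n$ and $(y-y_0)\cdot\hat\xi$ from the two hyperplanes. One of these is zero, so both are at most $\e|y-y_0|$. By \eqref{e.holder},
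\[
|v_n^s-v_{\hat\xi}^{s'}|(y)\leq|v_n^s-\varphi|(y)+|v_{\hat\xi}^{s'}-\varphi|(y)\lesssim(\e|y-y_0|)^\alpha.
\]
Lemma~\ref{l.PL} extends this bound on $v_n^s-v_{\hat\xi}^{s'}$ to the interior. Taking $y=y_0+t\hat\xi$ and using \eqref{e.m}, we obtain $|u(x)-m(s')|\lesssim(\e t)^\alpha+(|\xi|/t)^\alpha$, which is the claim.
\end{proof}

\subsection{Comparison in one cube}

\begin{proof}[Proof of Proposition~\ref{p.nonlin}]
Let $r=\delta^{\gamma/4}$. Since $\delta\leq\frac14$, we have $\tau\leq2\delta\leq r^2<1$. Fix any $x_0$ with $Z(x_0)=0$, and set
\[
x_1=x_0+r\hat\xi,\qquad x_2=x_0+r^{-1/2}\hat\xi.
\]
Let $\Omega$ be an open cube of side $1/r$, with $\hat\xi$ and $\eta$ among its edge directions, whose bottom face $\Gamma$ is centered at $x_1$ and has inner normal $\hat\xi$. Then $x_2\in\Omega$. On $\overline\Omega$,
\[
|Z(x)-(x-x_0)\cdot\hat\xi|=\tau|(x-x_0)\cdot\eta|\leq\frac\tau{2r}\leq\frac r2.
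\]
Hence $\overline\Omega\subset\{Z>0\}$, and $r/2\leq Z\leq3r/2$ on $\Gamma$. Define
\[
\tilde w(x)=w_{\xi,\eta}\big(x+s_0\eta-(x_0\cdot\hat\xi)\hat\xi\big)\qquad\text{for }(x-x_0)\cdot\hat\xi>0.
\]
Let $\tilde u$ solve the equation in \eqref{e.u} in $\Omega$, with boundary data $\tilde w$. We estimate $u-\tilde u$, $\tilde u-\tilde w$ and $\tilde w-L(\xi,\eta)$ at $x_2$.

\emph{First difference.} On $\Gamma$ both $u$ and $\tilde w$ equal $m(x\cdot\eta+s_0)+O(r^\alpha)$, by Lemmas~\ref{l.tilt} and \ref{l.w}. On the other faces both are $O(1)$, and $r|x-x_1|\geq\frac12$. Thus
\[
|u-\tilde u|\lesssim r^\alpha+(r|x-x_1|)^\alpha
\]
on $\partial\Omega$. By Lemma~\ref{l.PL} this holds in $\Omega$, so $|u-\tilde u|(x_2)\lesssim r^{\alpha/2}$.

\emph{Second difference.} The function $\tilde w(\cdot/r)$ is $O(1)$ and solves the homogenized equation in the $r^2$-neighborhood of the unit cube $r\Omega$. By \eqref{e.C1a}, its $C^{1,\alpha}$ norm on $r\Omega$ is $O(r^{-2-2\alpha})=O(r^{-3})$. Lemma~\ref{l.hom} with $h=r\tau$ gives $|\tilde u-\tilde w|\lesssim r^{-3}\delta^\gamma=r$.

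\emph{Third difference.} Lemma~\ref{l.w} gives $|\tilde w(x_2)-L(\xi,\eta)|\lesssim r^{\alpha/2}$.

Adding these, $|u(x_2)-L(\xi,\eta)|\lesssim r^{\alpha/2}=\delta^\beta$. As $x_0$ varies, $x_2$ covers the hyperplane $\{Z=r^{-1/2}\}$. By the maximum principle the bound holds in $\{Z\geq r^{-1/2}\}$. This is the proposition, with $T=r^{-1/2}\tau^{-1}\cos\e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}$(i)$]
The proposition also shows that $\varphi_*(n)$ exists for irrational $n$. Given $\kappa\in(0,\frac12)$, Dirichlet's approximation theorem provides an integer $q\geq1$ and $\xi'\in\Z^d$ with $|qn-\xi'|<\kappa$. The angle $\e'$ between $n$ and $\xi'$ lies in $(0,\frac\pi2)$, and $|\xi'|\sin\e'<\kappa$. This remains true when $\xi'$ is reduced to an irreducible vector. So all the values $v_n^s(y)$ with $y\cdot n-s$ large lie within $O(\kappa^\beta)$ of one constant. Since $\kappa$ is arbitrary, they converge as $y\cdot n-s\to\infty$.

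The estimate now follows by letting $y\cdot n\to\infty$ in Proposition~\ref{p.nonlin}.
\end{proof}

\section{Continuity estimate for linear systems}\label{s.cont}

Until Section~\ref{ss.end}, $A$ is as in Section~\ref{s.lin} and $\varphi$ is normalized. The unit vectors $n,n'$ are arbitrary. We write $\omega(r)=r\log(2+1/r)$, an increasing function with $\omega(0)=0$.

\subsection{Green's identity for two normals}
For a Lipschitz function $V:\T^d\times[0,\infty)\to\R^N$ put
\[
D_nV=\nabla_yV+\partial_tV\otimes n.
\]
For almost every $(y,s)$, the gradient of $y\mapsto V(y,y\cdot n-s)$ is $D_nV(y,y\cdot n-s)$. We call $V$ an \emph{$(A,n)$-solution} if $D_nV$ is continuous and, for every $s$, the function $V(y,y\cdot n-s)$ solves $\nabla\cdot(A\nabla v)=0$ in $P_n^s$.

The main example is the \emph{lift} of \eqref{e.cell},
\[
V(y,t)=v_n^{y\cdot n-t}(y),\qquad V(\cdot,0)=\varphi.
\]
It is periodic in $y$ by \eqref{e.shift}. By Lemma~\ref{l.bounds},
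\begin{equation}\label{e.V}
|V|+|\nabla_yV|+|\partial_tV|\lesssim1,\qquad|D_nV|\lesssim\frac1{1+t}.
\end{equation}
Interpolating between the first and third bounds of that lemma shows that $\nabla v_n^s(y)$ is jointly continuous in $(y,s)$, up to the boundary. So the lift is an $(A,n)$-solution. We define the Dirichlet-to-Neumann map by
\[
\Lambda_n\varphi=(AD_nV)n\big|_{t=0},
\]
so that $\Lambda_n\varphi=O(1)$. The corresponding map for $A^*$ is denoted $\Lambda_n^*$.

\begin{lem}\label{l.green}
Let $V$ be an $(A,n)$-solution and $U$ an $(A^*,n')$-solution. Then
\[
J(t)=\big\langle U\cdot(AD_nV)n-V\cdot(A^*D_{n'}U)n'\big\rangle
\]
is Lipschitz on $[0,\infty)$, and
\begin{equation}\label{e.green}
J'(t)=\big\langle\partial_tU\cdot(AD_nV)(n-n')+\partial_tV\cdot(A^*D_{n'}U)(n-n')\big\rangle.
\end{equation}
\end{lem}

\begin{proof}
Take $\zeta\in C_c^\infty(0,\infty)$, and $\rho\in C_c^\infty(\R^d)$ with $\sum_{z\in\Z^d}\rho(\cdot+z)=1$. Test the equation in $P_n^s$ with $\rho(y)\zeta(t)U(y,t)$, where $t=y\cdot n-s$. Integrate over $s$ and change variables from $s$ to $t$. For periodic $F$ we have $\int F\rho\,dy=\av F$ and $\int F\nabla\rho\,dy=0$, so the result is
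\[
\int_0^\infty\Big(\zeta'\,\av{U\cdot(AD_nV)n}+\zeta\,\av{AD_nV\cdot D_nU}\Big)dt=0.
\]
The same holds with $(V,A,n)$ and $(U,A^*,n')$ exchanged. Hence the continuous function $J$ has the bounded weak derivative
\[
J'=\av{AD_nV\cdot D_nU-A^*D_{n'}U\cdot D_{n'}V}.
\]
Substitute $D_nU=D_{n'}U+\partial_tU\otimes(n-n')$ and $D_{n'}V=D_nV-\partial_tV\otimes(n-n')$. The terms $AD_nV\cdot D_{n'}U$ and $A^*D_{n'}U\cdot D_nV$ cancel, and \eqref{e.green} remains.
\end{proof}

We use the identity twice. The first use shows that $\Lambda_n$ is weakly continuous in $n$.

\begin{lem}\label{l.DtN}
For $\psi\in C^{1,\nu}(\T^d;\R^N)$,
\[
|\av{\psi\cdot(\Lambda_n\varphi-\Lambda_{n'}\varphi)}|\lesssim\|\psi\|_{C^{1,\nu}}\,\omega(|n-n'|).
\]
\end{lem}

\begin{proof}
Assume $\|\psi\|_{C^{1,\nu}}=1$. Let $V$ be the lift for $(A,n,\varphi)$ and $U$ the lift for $(A^*,n',\psi)$. By \eqref{e.V} and \eqref{e.green},
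\[
|J(t)|\lesssim\frac1{1+t},\qquad|J'(t)|\lesssim\frac{|n-n'|}{1+t}.
\]
Integrating $J'$ over $(0,T)$, we find
\[
|\av{\psi\cdot\Lambda_n\varphi}-\av{\varphi\cdot\Lambda_{n'}^*\psi}|=|J(0)|
\lesssim\inf_{T>0}\Big(\frac1T+|n-n'|\log(1+T)\Big)\lesssim\omega(|n-n'|).
\]
The case of equal normals gives $\av{\varphi\cdot\Lambda_{n'}^*\psi}=\av{\psi\cdot\Lambda_{n'}\varphi}$, and the lemma follows.
\end{proof}

\subsection{The formula for the boundary layer limit}
For $b\in\R^N$ let $\psi_{b,n}$ be the corrector of $A^*$ with slope $b\otimes n$, and define
\[
q_{b,n}=A^*(b\otimes n+\nabla\psi_{b,n}),\qquad H_nb=\av{q_{b,n}n}.
\]
Thus $\nabla\cdot q_{b,n}=0$. The corrector is linear in its slope, and by Schauder estimates it is a bounded linear map from slopes to $C^{1,\nu}(\T^d)$. So for $|b|\leq1$ the quantities $\psi_{b,n}\in C^{1,\nu}$, $q_{b,n}\in L^\infty$ and $H_n$ are bounded and Lipschitz in $n$, with universal constants. Also $|H_n^{-1}|\lesssim1$, because
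\[
H_nb\cdot b=\av{q_{b,n}\cdot(b\otimes n+\nabla\psi_{b,n})}\geq\lambda|b|^2.
\]
The second use of Green's identity gives the formula of \cite{MV,P,AKMP,M}, for all directions at once.

\begin{lem}\label{l.formula}
Let $V$ be the lift for $(A,n,\varphi)$. The limit $\Phi(n)=\lim_{t\to\infty}\av{V(\cdot,t)}$ exists, and
\begin{equation}\label{e.formula}
\Phi(n)\cdot H_nb=\av{\varphi\cdot q_{b,n}n}-\av{\psi_{b,n}\cdot\Lambda_n\varphi}\qquad\text{for all }b\in\R^N.
\end{equation}
If $n$ is irrational, then $\varphi_*(n)$ exists and equals $\Phi(n)$. If $n=\hat\xi$, then $\Phi(n)=\overline m$.
\end{lem}

\begin{proof}
When $n'=n$, Lemma~\ref{l.green} says that $J$ is constant. Constant $U$ shows that $\av{(AD_nV)n}$ is independent of $t$, so it vanishes by \eqref{e.V}. Next take $U=tb+\psi_{b,n}(y)$. This is an $(A^*,n)$-solution with $A^*D_nU=q_{b,n}$. For this choice $J(t)=-\av{V\cdot q_{b,n}n}+O(|b|/t)$, while $-J(0)$ is the right side of \eqref{e.formula}. Since $H_n$ is invertible, the first assertion follows once we show that
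\begin{equation}\label{e.decouple}
\av{V\cdot q_{b,n}n}-\av V\cdot\av{q_{b,n}n}\to0\qquad\text{as }t\to\infty.
\end{equation}

Expand in Fourier series in $y$, and let $k\in\Z^d\setminus\{0\}$. If $k$ is parallel to $n$, then $\widehat{q_{b,n}}(k)n=0$, because $q_{b,n}$ is divergence free. Otherwise choose a unit vector $e\perp n$ with $e\cdot k\neq0$. Then $(\nabla_yV)e=(D_nV)e=O(1/t)$, so $\widehat V(k,t)\to0$. Since $V(\cdot,t)$ is bounded in $L^2$ and $q_{b,n}$ is a fixed $L^2$ function, Parseval's identity gives \eqref{e.decouple}.

If $n$ is irrational, then $\widehat V(k,t)\to0$ for every $k\neq0$. The functions $V(\cdot,t)$ are bounded and uniformly Lipschitz, so they converge uniformly to $\Phi(n)$. In other words, $v_n^s(y)\to\Phi(n)$ as $y\cdot n-s\to\infty$.

If $n=\hat\xi$, then $V(y,t)-m(y\cdot\hat\xi-t)\to0$ uniformly, by \eqref{e.m}. The map $y\mapsto y\cdot\xi$ sends the uniform measure on $\T^d$ to the uniform measure on $\R/\Z$. Hence $\av{m(y\cdot\hat\xi-t)}=\overline m$.
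\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.lin}]
Let $|b|\leq1$. The right sides of \eqref{e.formula} for $n$ and $n'$ differ by
\[
\av{\varphi\cdot(q_{b,n}n-q_{b,n'}n')}-\av{(\psi_{b,n}-\psi_{b,n'})\cdot\Lambda_n\varphi}-\av{\psi_{b,n'}\cdot(\Lambda_n\varphi-\Lambda_{n'}\varphi)}.
\]
The first two terms are $O(|n-n'|)$, and the third is $O(\omega(|n-n'|))$ by Lemma~\ref{l.DtN}. Since $\Phi$ is bounded and $H_n$ is Lipschitz with bounded inverse, $|\Phi(n)-\Phi(n')|\lesssim\omega(|n-n'|)$. Lemma~\ref{l.formula} identifies the values of $\Phi$.
\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{t.main}}\label{ss.end}
Estimate $(i)$ was proved in Section~\ref{s.asymp}. For systems, Lemmas~\ref{l.w} and \ref{l.formula} give $L(\xi,\eta)=\overline m=\Phi(\hat\xi)$. Since $|n-\hat\xi|\leq\e$, estimate $(ii)$ follows from Theorem~\ref{t.lin}.

For the limit, with either type of operator, write $n_k$ in the form \eqref{e.n} with parameters $\e_k,\eta_k$. Then $\e_k\to0$ and
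\[
\frac{\hat\xi-n_k}{|\hat\xi-n_k|}=\sin(\tfrac{\e_k}2)\,\hat\xi+\cos(\tfrac{\e_k}2)\,\eta_k,
\]
so $\eta_k\to\eta$. If $\varphi$ is smooth, then $\varphi_*(n_k)-L(\xi,\eta_k)\to0$ by $(i)$ or $(ii)$, and $L(\xi,\eta_k)\to L(\xi,\eta)$ by Lemma~\ref{l.w}.

By \eqref{e.max}, changing $\varphi$ by at most $\kappa$ changes $v_n^s$, $m$, $w_{\xi,\eta}$ and $L(\xi,\eta)$ by $O(\kappa)$, uniformly in all parameters. So the existence of $\varphi_*(n)$ and the limit formula pass from smooth to continuous data.\qed

\medskip

Rational directions $n=\hat\xi'$ of the form \eqref{e.n} are covered as well, with $\varphi_*(\xi',s)$ in place of $\varphi_*(n)$ for any $s$. Estimate $(i)$ is unchanged, by Proposition~\ref{p.nonlin}. In $(ii)$ one adds $|\xi|\e$ to the modulus. Indeed, Lemma~\ref{l.bounds} shows that $\varphi_*(\xi',\cdot)$ differs from its mean by $O(1/|\xi'|)$, and $|\xi||\xi'|\sin\e\geq1$ for independent lattice vectors.

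\section{A nonlinear equation with a discontinuous boundary layer limit}\label{s.disc}

\begin{proof}[Proof of Theorem~\ref{t.disc}]
The operator satisfies the assumptions of Section~\ref{s.nonlin} with $\lambda=\frac13$, and $a^0=a$. Take $\xi=e_d$. The data is constant on each horizontal hyperplane, so $m(s)=\cos2\pi s$. The second cell problem reads
\[
\Delta w+\tfrac12\partial_d|\partial_1w|=0\ \text{ in }\{x_d>0\},\qquad w=\cos(2\pi x\cdot\eta)\ \text{ on }\{x_d=0\}.
\]
For $\eta=e_2$ the solution is $e^{-2\pi x_d}\cos2\pi x_2$, so $L(e_d,e_2)=0$.

For $\eta=e_1$ the solution is $1$-periodic in $x_1,\dots,x_{d-1}$. Let $f(z)$ and $g(z)$ be the averages of $w$ and $|\partial_1w|$ over a period cell of $\{x_d=z\}$. Averaging the equation shows that $f'+\frac12g$ is constant. The constant is zero, since $|\nabla w|\lesssim1/x_d$ by \eqref{e.C1a}. As $f(0)=0$,
\[
L(e_d,e_1)=-\frac12\int_0^\infty g(z)\,dz.
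\]
This is strictly negative, because $w$ depends on $x_1$. There are only countably many rational directions, so both $e_1$ and $e_2$ occur as approach directions of irrational sequences. By Theorem~\ref{t.main}, $\varphi_*$ has different limits along them.
\end{proof}

\appendix

\section{}\label{s.app}

\subsection{The boundary estimate in convex domains}

\begin{proof}[Proof of Lemma~\ref{l.PL}]
All balls are centered at $x_0$. Extend $G$ by the identity outside $\Omega$, and let $\mu(r)=\sup_{\Omega\cap B_r}(f-b)_+$. If $k>b+K(4r)^\alpha$, then $(f-k)_+$ vanishes near $\partial\Omega\cap\overline{B_{4r}}$, so its extension by zero is a subsolution in $B_{4r}$. By convexity it vanishes on half of $B_{2r}$. Apply Theorem~\ref{t.DG}$(b)$ and let $k$ decrease to $b+K(4r)^\alpha$. This gives
\[
\mu(r)\leq K(4r)^\alpha+\theta\mu(4r).
\]
Iterate toward large radii. Since $\mu$ is bounded and $4^\alpha\theta<1$,
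\[
\mu(r)\leq K(4r)^\alpha\sum_{j\geq0}(4^\alpha\theta)^j\lesssim Kr^\alpha.
\]
The same argument applies to $-f$.
\end{proof}

\subsection{Solvability in half-spaces}
The usual exhaustion works for both types of operator. After a translation, let $P$ be a half-space with $0\in\partial P$. Choose a smooth bounded convex domain $\Omega$ of fixed shape with $P\cap B_1\subset\Omega\subset P$. Uniformly in $R>0$, a difference $f$ of two solutions satisfies:
\begin{enumerate}[(1)]
\item in $R\Omega$, the bound $\sup|f|\lesssim\sup_{\partial(R\Omega)}|f|$;
\item in $P\cap B_R$, if $f=0$ on $\partial P$, the bound $|f(x)|\lesssim(|x|/R)^\alpha\sup|f|$.
\end{enumerate}
For nonlinear equations both are cases of Lemma~\ref{l.PL}. For systems, (1) follows by integrating the bound $C\dist(x,\partial(R\Omega))|x-y|^{-d}$ on the Poisson kernel \cite[Theorem 3]{AL}, and (2) is the boundary H\"older estimate \cite[Lemma 12]{AL}.

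Let $g$ be bounded and continuous on $\partial P$, and extend it to be constant in the normal direction. By Caccioppoli's inequality for differences, locally uniform limits of solutions are solutions. So (1) and approximation by smooth data give a solution $u_R$ in $R\Omega$ with data $g$, and $|u_R|\lesssim\sup|g|$. By (2), $u_R$ converges locally uniformly on $\overline P$ as $R\to\infty$. The limit solves the Dirichlet problem and obeys the same bound. Letting $R\to\infty$ in (2) gives uniqueness.

\end{document}
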